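\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\e{\epsilon}
\def\la{\lambda}
\def\z{\zeta}
\def\bR{\mathbb R}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title{\normalsize\bf SHARP LIFESPAN OF GEVREY-2 SOLUTIONS TO THE 3D PRANDTL EQUATIONS WITH ARBITRARY VERTICAL DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

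\begin{abstract}
We study the three dimensional Prandtl equations without pressure gradient, for data which are tangentially Gevrey-2 with radius $\tau$ and are dominated by a bounded non-increasing function $f$ of the normal variable. No normal regularity, decay or smallness is required. We show that the common lifespan $T$ of these data satisfies
\[
\int_0^T\Big(\int_0^{\sqrt t}zf(z)\,dz\Big)^{1/2}\frac{dt}{t}\asymp\sqrt\tau ,
\]
with absolute constants on both sides. For $f=\e(1+z)^{-\alpha}$ this gives $T\asymp\e^{-2/(2-\alpha)}$ if $0\le\alpha<2$, $\log T\asymp\e^{-1/3}$ if $\alpha=2$, and $\log T\asymp\e^{-1/2}$ if $\alpha>2$.
\end{abstract}

\section{Introduction}

This paper determines how the lifespan of Gevrey-2 solutions to the three dimensional Prandtl equations depends on the vertical profile of the data. Write $x=(x_1,x_2)\in\bR^2$, $z>0$, $u=(u_1,u_2)$, and let $\nabla$ and $\dv$ act on $x$. Without pressure gradient the system is
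\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\p_tu+u\cdot\nabla u+w\p_zu=\p_z^2u,\\
&\dv u+\p_zw=0,\\
&(u,w)|_{z=0}=0,\qquad u|_{t=0}=u_0 .
\end{aligned}
\right.
\end{equation}
We consider bounded $u$. When the data decay as $z\to\infty$, so do the solutions constructed below, and \eqref{prandtl} is the problem with zero outflow.

The term $w\p_zu$ loses one tangential derivative. In two dimensions the loss can be avoided for monotone data \cite{OS,AWXY,MW}. For general data, local solutions were first obtained in analytic classes \cite{SC,KV}. After the work of G\'erard-Varet and Masmoudi \cite{GM}, Dietert and G\'erard-Varet \cite{DG} reached the class Gevrey-2 with no structural condition. The index $2$ matches the linear instability of G\'erard-Varet and Dormy \cite{GD}; see also \cite{LWY,DK1,DK2}. Large solutions may blow up, as shown by E and Engquist \cite{EE}. For analytic data of size $\e$, Zhang and Zhang \cite{ZZ} obtained the lifespan $\e^{-4/3}$, and Ignatova and Vicol \cite{IV} proved almost global existence. Global existence theorems for small data with zero vertical mean are given in \cite{PZ,WWZ}.

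In three dimensions, the result of \cite{ZZ} still applies, and almost global analytic solutions were studied in \cite{LZ}. Li, Masmoudi and Yang \cite{LMY} proved local well-posedness in Gevrey-2, assuming five normal derivatives in weighted $L^2$ spaces and compatibility conditions. The work closest to ours is that of Pan and Xu \cite{PX}. They showed that Gevrey-2 data of size $\e$ have lifespan at least $c_M\e^{-M}$ for every $M\ge2$, provided that the data and three normal derivatives are square integrable with the weight $e^{z^2/8}$ and satisfy compatibility conditions.

All these long-time results require at least exponential decay in $z$, and they bound the lifespan only from below. Here we allow any decay, or none, and prove matching lower and upper bounds.

\begin{definition}
An \emph{envelope} is a bounded non-increasing function $f:(0,\infty)\to[0,\infty)$ which is not identically zero. We put
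\[
m(t):=\int_0^{\sqrt t}zf(z)\,dz .
\]
For $1\le\sigma\le2$ and $\tau>0$, let $\cD^\sigma_\tau(f)$ be the set of all $u_0$, measurable in $z$ and smooth in $x$, such that
\[
|\p_x^\beta u_0(x,z)|\le\tau^{-|\beta|}(|\beta|!)^\sigma f(z)\qquad\text{for all }\beta\in\mathbb N^2,\ x\in\bR^2,\ z>0 .
\]
The \emph{lifespan} $T_\sigma=T_\sigma(f,\tau)$ is the supremum of the times $T$ such that every $u_0\in\cD^\sigma_\tau(f)$ generates a Gevrey-2 solution on $[0,T]$, in the sense of Definition \ref{defsol} below.
\end{definition}

Our main theorem reads as follows.

\begin{theorem}\label{thmain}
There are absolute constants $c,C>0$ such that, for every envelope $f$ and every $\tau>0$,
\begin{equation}\label{law}
c\sqrt\tau\le\int_0^{T_2(f,\tau)}\sqrt{m(t)}\,\frac{dt}t\le C\sqrt\tau .
\end{equation}
If $u_0\in\cD^2_\tau(f)$ and $\int_0^T\sqrt{m(t)}\,dt/t\le c\sqrt\tau$, the Gevrey-2 solution on $[0,T]$ is unique, is smooth for $t>0$, and satisfies
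\[
|\p_z^ju(t,x,z)|\le Ct^{-j/2}\,\frac{m(t+z^2)}{t+z^2},\qquad j=0,1,2 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $f=\e(1+z)^{-\alpha}$. For small $\e$, with constants depending on $\alpha$ and $\tau$,
\[
\begin{array}{lll}
T_\sigma\asymp\e^{-2/(2-\alpha)}&\text{for all }\sigma\in[1,2],&\text{if }0\le\alpha<2,\\[3pt]
\log T_2\asymp\e^{-1/3},&\log T_1\asymp\e^{-1/2},&\text{if }\alpha=2,\\[3pt]
\log T_2\asymp\e^{-1/2},&\log T_1\asymp\e^{-1},&\text{if }\alpha>2 .
\end{array}
\]
\end{corollary}

We add four comments.
\begin{itemize}
\item By Sobolev embedding, the data of \cite[Theorem 1.2]{PX}, whose radius is $2\tau_0$, belong to $\cD^2_{\tau_0}(C_{\tau_0}\e e^{-z^2/8})$. Their lifespan is therefore at least $\exp(c_{\tau_0}\e^{-1/2})$, and $|u|\le C_{\tau_0}\e/(1+t+z^2)$ up to that time. The bound $\e^{-M}$ itself needs much less. By Corollary \ref{cor}, it holds for $f=\e(1+z)^{-\alpha}$ if and only if $\alpha\ge2-2/M$.
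\item A constant $f$ is allowed. We thus obtain local existence and uniqueness for large Gevrey-2 data which are only bounded and measurable in $z$.
\item Our estimates are pointwise, and we do not propagate the weighted $L^2$ norms of \cite{PX}. The uniqueness class is defined through a change of the normal variable. Gevrey bounds in the original variables are given in \eqref{euler}, and the upper bounds are also proved in the original variables (Remark \ref{remclass}).
\item Two questions remain open. We do not know the optimal constants in \eqref{law}; see Remark \ref{remconst} for an explicit upper bound. For $1<\sigma<2$ and $\alpha\ge2$, we do not know whether the lower bound given by Theorem \ref{thlower} is sharp.
\end{itemize}

Theorem \ref{thmain} follows from the more detailed Theorems \ref{thlower} and \ref{thupper}. The first is proved in Sections \ref{secclosed} and \ref{seclinear} and the Appendix, and the second in Sections \ref{secblow} and \ref{secinst}.

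\section{Notations and detailed statement of the main theorem}

\subsection{Notations}

Outside Section \ref{secinst} and the uniqueness proof, $c$ and $C$ are positive absolute constants which may change from line to line. We write $\p^\beta=\p_x^\beta$ and set
\[
g(t):=\frac{m(t)}t=\int_0^1yf(\sqrt t\,y)\,dy,\qquad F(t,z):=g(t+z^2).
\]
The function $g$ is positive, bounded and non-increasing, and $m$ is non-decreasing. Hence
\begin{equation}\label{doubling}
g(Lt)\le g(t)\le Lg(Lt),\qquad m(Lt)\le Lm(t)\qquad(L\ge1).
\end{equation}

Let $S(t)$ be the heat semigroup on $(0,\infty)$ with the Dirichlet condition. Suppose that $\phi$ is bounded, vanishes at the wall and tends to $\phi_0$ in distributions as $t\to0$. Duhamel's formula shows that
\begin{equation}\label{trace}
|(\p_t-\p_z^2)\phi|\le\varrho(t)\quad\Longrightarrow\quad|\phi(t)-S(t)\phi_0|\le\int_0^t\varrho .
\end{equation}

We often use the weak maximum principle for bounded functions and operators $\p_t+\bar v\cdot\nabla-a\p_z^2$ with bounded coefficients and $a\geq0$. It follows as usual by adding a small multiple of $e^{Lt}(1+|x|^2+z^2)$ with $L$ large. A Neumann condition is handled by even reflection.

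\subsection{A new normal variable}

We use as normal variable a function $\z(t,x,z)$ which solves the same convection--diffusion equation as $u$, vanishes at the wall, and equals $z$ initially. Let $v$ and $b$ denote $u$ and $\p_z\z$ as functions of $(t,x,\z)$. Then $w$ disappears, and \eqref{prandtl} becomes
\begin{equation}\label{new}
\left\{
\begin{aligned}
&\p_tv+v\cdot\nabla v-b^2\p_\z^2v=0,\\
&\p_tb+v\cdot\nabla b-b^2\p_\z^2b=b\dv v,\\
&(v,\p_\z b)|_{\z=0}=0,\qquad(v,b)|_{t=0}=(u_0,1).
\end{aligned}
\right.
\end{equation}
This system contains no vertical integral, which is why no decay will be needed. Only the second equation loses a derivative, and the loss can be shared between $v$ and $b$.

Two earlier ideas are close to this one. Liu, Xie and Yang \cite{LXY} used the magnetic stream function, which solves such an equation, as a coordinate for MHD boundary layers. The auxiliary functions of \cite{DG,LMY,PX} solve, up to normalization and lower order terms, the equation of $\nabla\z$. The sharing of the lost derivative between two unknowns is also due to \cite{DG,LMY}.

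We only need to pass from \eqref{new} to \eqref{prandtl}.

\begin{lemma}\label{lemchange}
Let $(v,b)$ be smooth for $t>0$ and satisfy the equations and boundary conditions in \eqref{new}, with $0<\inf b\le\sup b<\infty$. Define
\begin{equation}\label{change}
Z:=\int_0^\z\frac{dy}{b(t,x,y)},\qquad u(t,x,Z):=v,\qquad w(t,x,Z):=\p_tZ+v\cdot\nabla Z+\p_\z b .
\end{equation}
Then $(u,w)$ satisfies the equations and boundary conditions in \eqref{prandtl}.
\end{lemma}

\begin{proof}
Let $\cL=\p_t+v\cdot\nabla-b^2\p_\z^2$. We have $w(t,x,Z)=\cL Z$ and $b\p_\z Z=1$, so the chain rule gives $0=\cL v=\p_tu+u\cdot\nabla u+w\p_zu-\p_z^2u$. Moreover
\[
\p_zw=b\,\p_\z(\cL Z)=-b^{-1}\cL b+b\,\p_\z v\cdot\nabla Z=-\dv v+\p_zu\cdot\nabla Z=-\dv u .
\]
At the wall, $Z=0$ and $w=\p_\z b=0$.
\end{proof}

\begin{definition}\label{defsol}
A \emph{Gevrey-2 solution} of \eqref{prandtl} on $[0,T]$ is a pair $(u,w)$ given by \eqref{change}, where $(v,b)$ is as in Lemma \ref{lemchange} on $(0,T]\times\bR^2\times[0,\infty)$ and
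\begin{itemize}
\item[i.] $v(t)\to u_0$ in distributions as $t\to0$;
\item[ii.] $\p^\beta\big(v,\ t\p_\z^2v,\ (b-1)/t,\ \p_\z^2b\big)$ is bounded for each $\beta$;
\item[iii.] $|\p^\beta v|\le L^{|\beta|+1}(|\beta|!)^2$ for some $L$ and all $\beta$.
\end{itemize}
\end{definition}

For such a solution, \eqref{trace} gives $\p^\beta v=S(t)\p^\beta u_0+O(t)$ uniformly. Since $Z=\z(1+O(t))$ and $\p_\z v=O(t^{-1/2})$, we also have $u(t)\to u_0$ in $L^1_{\rm loc}$.

\subsection{Detailed statement of the main theorem}

\begin{theorem}\label{thlower}
Gevrey-2 solutions are uniquely determined by their data. There is an absolute constant $c_0>0$ such that, if $1\le\sigma\le2$, $u_0\in\cD^\sigma_\tau(f)$ and
\begin{equation}\label{cond}
\int_0^T\Big(\frac{m(t)}\tau\Big)^{1/\sigma}\frac{dt}t\le c_0,
\end{equation}
then a Gevrey-2 solution exists on $[0,T]$. For $|\beta|=n$ and $j\le2$ it satisfies
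\begin{gather}
|b-1|\le\tfrac14,\qquad|\p^\beta v|\le C(4/\tau)^n(n!)^\sigma F(t,\z),\qquad|\p_z^ju|\le Ct^{-j/2}F(t,z),\label{bounds}\\
|\p^\beta u|\le C^{n+1}\Big(\frac{1+D(t,z)}\tau\Big)^n(n!)^\sigma F(t,z),\qquad D(t,z):=\frac{\sqrt t}\tau\int_0^zF(t,y)\,dy.\label{euler}
\end{gather}
\end{theorem}

Splitting the last integral at $y=\sqrt t$ gives $\tau D\le2m(t)+\sqrt t\int_{\sqrt t}^\infty f$. So the radius in \eqref{euler} is uniform in $z$ when $f$ is integrable. For the envelopes of Corollary \ref{cor} with $\alpha>1$, it is at least $c_\alpha\tau$ on the whole interval \eqref{cond}.

We call $U_0\in C_c^\infty(0,\infty)$ an \emph{admissible profile} if $U_0\ge0$, $\inf_{\supp U_0}(f-U_0)>0$, and there is $z_0$ such that $(z-z_0)U_0'(z)\le0$ for all $z$ and $U_0''(z_0)<0$.

\begin{theorem}\label{thupper}
\begin{itemize}
\item[i.] If $1\le\sigma\le2$ and $0<t<T<T_\sigma$, then $m(t)\log(T/t)\le C\tau$.
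\item[ii.] Let $U_0$ be admissible and $N(t):=\max_zS(t)U_0$. Then $N$ is smooth and decreasing, and
\begin{equation}\label{four}
\int_0^T\sqrt{-N'(t)}\,dt\le4\sqrt\tau\qquad\text{for all }T<T_2 .
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thmain} and Corollary \ref{cor} based on Theorems \ref{thlower} and \ref{thupper}}

Only the upper bound in \eqref{law} is not contained in Theorem \ref{thlower}. Let $T<T_2$. By Theorem \ref{thupper}.i and \eqref{doubling}, $m(T)\le2m(T/2)\le C\tau$. Let $U_0$ be admissible. The heat kernel estimates \eqref{kernel} and \eqref{heat1} below give
\[
N(t)\le Cg(t),\qquad-N'(t)\le\sup_z|\p_tS(t)U_0|\le\frac CtN(2t)\le\frac CtN(t).
\]
Integrating by parts and using \eqref{four}, we find
\begin{equation}\label{parts}
\int_0^T\sqrt{\frac Nt}\,dt=2\sqrt{TN(T)}-\int_0^TN'\sqrt{\frac tN}\,dt\le C\sqrt{m(T)}+C\int_0^T\sqrt{-N'}\,dt\le C\sqrt\tau .
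\end{equation}

For any $\vartheta\in(0,1)$ there are admissible profiles $U_0^j$ converging to $\vartheta f$ almost everywhere. Indeed, average $\vartheta f\mathbf 1_{(0,j)}$ over $[z+1/j,z+2/j]$ against a smooth kernel. The result is smooth, non-increasing and at most $\vartheta f$, and $f$ is bounded below on its support. For large $j$ we have $f\ge\frac{1+\vartheta}2f(0+)$ on $(0,1/j)$. On that interval we can therefore modify the function so that it vanishes near $0$, rises to a non-degenerate maximum below $f$, and then decreases.

By \eqref{heat2}, the corresponding maxima satisfy $\liminf N_j(t)\ge\vartheta(S(t)f)(\sqrt t)\ge c\vartheta g(t)$. Fatou's lemma and \eqref{parts} give $\int_0^T\sqrt{g(t)/t}\,dt\le C\sqrt\tau$. This proves \eqref{law}.

For $f=\e(1+z)^{-\alpha}$ we have $m(t)\le\e t$. For $t\ge2$, $m(t)$ is comparable to $\e t^{1-\alpha/2}$, $\e\log t$ or $\e$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. The lower bounds in Corollary \ref{cor} now follow from \eqref{cond}, and the upper bounds for $\log T_2$ from \eqref{law}. The other upper bounds follow from Theorem \ref{thupper}.i, with $t=T/2$ if $\alpha<2$ and $t=\sqrt T$ if $\alpha\ge2$. \qed

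\begin{remark}\label{remconst}
Let $f=\e f_1$ with $m_1=\int_0^\infty zf_1\,dz<\infty$. Then
\[
\limsup_{\e\to0}\sqrt\e\,\log T_2\le4(2\pi e)^{1/4}\sqrt{\tau/m_1}.
\]
To see this, apply \eqref{four} to $\e U_0$, with $U_0$ admissible for $f_1$. As $t\to\infty$, the function $t(S(t)U_0)(\sqrt t\,y)$ converges in $C^2$ to $(4\pi)^{-1/2}ye^{-y^2/4}\int zU_0$. Hence $-t^2N'(t)\to\e(2\pi e)^{-1/2}\int zU_0$, and $\int zU_0$ can be taken arbitrarily close to $m_1$.
\end{remark}

\section{Closed estimates: proof of Theorem \ref{thlower}}\label{secclosed}

We define the norms in Section \ref{sec31} and state the linear estimates in Section \ref{sec32}. Section \ref{sec33} deduces Theorem \ref{thlower} from them, and Section \ref{sec34} collects the lemmas needed to prove them.

The map $(v,b)\mapsto(Lv,b)(t,x/L,\z)$ preserves \eqref{new} and changes $(f,\tau)$ into $(Lf,L\tau)$. We therefore take $\tau=2$ throughout the proof of Theorem \ref{thlower}.

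\subsection{Gevrey weights and norms}\label{sec31}

Let $\la\ge2$ be a constant to be chosen, and set
\[
\delta(t):=m(t)^{1/\sigma},\qquad\theta(t):=\int_0^t\delta(s)\frac{ds}s .
\]
If $c_0$ is small in terms of $\la$, then \eqref{cond} gives $\la\theta(T)\le\log2$, which we assume from now on. By \eqref{doubling}, $\delta(s)\ge(s/t)\delta(t)$ for $s\le t$. Hence on $(0,T]$
\begin{equation}\label{small}
tF\le m\le\delta\le\theta\le\la^{-1},\qquad g\le\theta',\qquad0\le t\delta'\le\delta\ \text{ a.e.}
\end{equation}

For $J\in\{1,2,\dots,\infty\}$ and $n\ge0$, define
\begin{gather*}
\nu_n:=n+1,\qquad\kappa_n:=\nu_n\min(\nu_n,J)^{\sigma-1},\qquad\gamma_n:=\frac{\kappa_n}{1+\nu_n\delta},\qquad d_n:=1+\la\nu_n\delta,\\
M_n(t):=\nu_n^{-6}\kappa_0\cdots\kappa_{n-1}\,e^{\la\nu_n\theta(t)} .
\end{gather*}
The nonlinear problem only uses $J=\infty$, for which $\kappa_0\cdots\kappa_{n-1}=(n!)^\sigma$. Finite $J$ gives analytic norms, which serve to construct solutions of the linear problems. No constant depends on $J$.

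The sequences $\kappa$ and $\gamma$ are non-decreasing in $n$, and their consecutive terms have ratio at most $4$. We also have
\begin{equation}\label{seq}
\frac{\kappa_n}{64}\le\frac{M_{n+1}}{M_n}\le2\kappa_n,\qquad\frac12\le\gamma_n\le\kappa_n\le d_n\gamma_n,\qquad d_n\le2\kappa_n ,
\end{equation}
and
\begin{equation}\label{key}
m\gamma_n\le\frac{(\nu_n\delta)^\sigma}{1+\nu_n\delta}\le\nu_n\delta .
\end{equation}
Inequality \eqref{key} is where both $\sigma\le2$ and the exponent $1/\sigma$ in \eqref{cond} are needed.

For $\phi=\phi(t,x,\z)$ put
\[
|\phi|_n(t,\z):=\sup_{x,\ y\ge\z}|\phi(t,x,y)|+\Big(\frac t{\kappa_n}\Big)^{1/4}\sup_{x,\ y>y'\ge\z}\frac{|\phi(t,x,y)-\phi(t,x,y')|}{|y-y'|^{1/2}} .
\]
Then $|\phi\psi|_n\le|\phi|_n|\psi|_n$ and $|\phi|_{n+1}\le|\phi|_n\le2|\phi|_{n+1}$. For a positive sequence $p=(p_n(t))$ and a weight $W(t,\z)>0$, let $\|\phi\|_{p,W}$ be the least constant such that
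\[
|\p^\beta\phi|_n\le\|\phi\|_{p,W}\,p_nM_nW\qquad\text{for all }n,\ |\beta|=n,\ 0<t\le T,\ \z\ge0 .
\]
We use four Banach spaces, with the following norms and conditions at $\z=0$:
\[
\begin{array}{ll}
\|\phi\|_X:=\|\phi\|_{1,F}+\|t\p_\z^2\phi\|_{\kappa,F},\qquad&\phi=\p_\z^2\phi=0;\\[3pt]
\|\phi\|_Y:=\|\phi\|_{\gamma,tF}+\|\p_\z^2\phi\|_{\gamma\kappa,F},&\p_\z\phi=0;\\[3pt]
\|h\|_{X'}:=\|h\|_{\nu,\,\theta'F^2/g},&h=0;\\[3pt]
\|h\|_{Y'}:=\|h\|_{d\gamma,F},&\text{no condition}.
\end{array}
\]
All derivatives which occur in a norm are required to be continuous for $t>0$. By \eqref{seq},
\begin{equation}\label{grad}
\|\nabla\phi\|_{\kappa,F}\le C\|\phi\|_X,\qquad\|\nabla\phi\|_{\gamma\kappa,tF}\le C\|\phi\|_Y .
\end{equation}
For initial data, $\|\phi_0\|_0$ is the least constant such that $|\p^\beta\phi_0|\le\|\phi_0\|_0M_{|\beta|}(0)f$ for all $\beta$.

Suppose that a bounded sequence in $X$ or $Y$ converges locally uniformly on $(0,T]\times\bR^2\times[0,\infty)$. By interpolation, so do its derivatives $\p^\beta\p_\z^j$ with $j\le2$, and the limit lies in the same closed ball. By the Arzel\`a--Ascoli theorem, such a convergent subsequence exists whenever the time derivatives are locally uniformly bounded.

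\subsection{Estimates for the linear problems}\label{sec32}

Consider the operator
\begin{equation}\label{coef}
\cL=\p_t+\bar v\cdot\nabla-a\p_\z^2,\qquad\text{where}\quad\|\bar v\|_{1,F}+\|a-1\|_{\gamma,tF}\le A,\quad A\ge1 .
\end{equation}

\begin{proposition}\label{proplin}
There is an absolute constant $C_*$ such that the following holds if $\la\ge C_*A$.
\begin{itemize}
\item[i.] If $h\in X'$ and $\|\phi_0\|_0<\infty$, there is a unique $\phi\in X$ with $\cL\phi=h$ and $\phi(t)\to\phi_0$ in distributions. It satisfies $\|\phi\|_X\le C_*\big(\|\phi_0\|_0+\la^{-1}\|h\|_{X'}\big)$.
\item[ii.] If $h\in Y'$, there is a unique $\phi\in Y$ with $\cL\phi=h$. It satisfies $\|\phi\|_Y\le C_*\|h\|_{Y'}$.
\end{itemize}
\end{proposition}

\subsection{End of the proof of Theorem \ref{thlower}}\label{sec33}

\noindent{\bf Existence.} Take $J=\infty$, so that $\|u_0\|_0\le\sup_n\nu_n^62^{-n}\le C$. For $R\ge1$ let
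\[
\mathcal K:=\{(\bar v,\bar b):\ \|\bar v\|_X\le R,\ \|\bar b-1\|_Y\le R\}.
\]
Given $(\bar v,\bar b)\in\mathcal K$, put $a=\bar b^2$. The product estimate \eqref{prod} below and \eqref{small} give $\|a-1\|_{\gamma,tF}\le2R+CR^2/\la$. So \eqref{coef} holds with $A=4R$ once $\la/R$ is large. By Proposition \ref{proplin} we may define $v\in X$ and $b\in1+Y$ by
\[
\cL v=0,\quad v|_{t=0}=u_0,\qquad\cL b=\bar b\dv v .
\]
Using \eqref{seq}, \eqref{grad} and \eqref{prod}, we get
\[
\|v\|_X\le C,\qquad\|b-1\|_Y\le C_*\|\bar b\dv v\|_{\kappa,F}\le C(1+R/\la)\|v\|_X\le C .
\]
We fix $R$ larger than these constants, then $\la$, and then $c_0$. The map $(\bar v,\bar b)\mapsto(v,b)$ now sends $\mathcal K$ into itself.

The set $\mathcal K$ is convex and closed for locally uniform convergence. The image of the map is relatively compact, because the equations bound $\p_t(v,b)$ locally. The map is also continuous. Indeed, if the arguments converge, every limit point of the images solves the limiting linear problems, and these have a unique solution. The initial condition passes to the limit because $|v-S(t)u_0|\le Ct\sup F^2$ by \eqref{trace}. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{new}.

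For fixed $x$, the function $\p^\beta(v,b)$ solves a uniformly parabolic equation in $(t,\z)$ with homogeneous boundary conditions. Its right-hand side contains only tangential derivatives of $(v,b)$ and the terms $\p_\z^2\p^{\beta'}(v,b)$ with $|\beta'|<|\beta|$. All $\p^\beta(v,b)$ are locally H\"older continuous. If all of them lie locally in a parabolic H\"older class, Schauder theory \cite{LSU} and induction on $|\beta|$ show that all of them gain two more derivatives. Hence $(v,b)$ is smooth for $t>0$.

The bounds in Definition \ref{defsol} and the first two bounds in \eqref{bounds} follow from $(v,b)\in\mathcal K$, \eqref{small} and $M_n\le2^{n+1}(n!)^\sigma$. Interpolation on $[\z,\z+\sqrt t]$ gives $|\p_\z v|\le Ct^{-1/2}F$ and $|\p_\z b|\le Ct^{-1/2}$. Since $\p_z=b\p_\z$ and $F(t,\z)\le CF(t,Z)$, the third bound follows. Estimate \eqref{euler} is proved in the Appendix.

\medskip
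\noindent{\bf Uniqueness.} Let $(v,b)$ and $(\tilde v,\tilde b)$ be as in Definition \ref{defsol}, with the same datum, and suppose that they agree up to a time $t_1\ge0$. Here $C$ depends on the two solutions but not on $t_1$. With $\cL=\p_t+v\cdot\nabla-b^2\p_\z^2$, the differences $\dot v=v-\tilde v$ and $\dot b=b-\tilde b$ satisfy
\begin{align*}
\cL\dot v&=-\dot v\cdot\nabla\tilde v+(b+\tilde b)\dot b\,\p_\z^2\tilde v,\\
\cL\dot b&=-\dot v\cdot\nabla\tilde b+(b+\tilde b)\dot b\,\p_\z^2\tilde b+\dot b\dv\tilde v+b\dv\dot v .
\end{align*}
Both tend to zero uniformly as $t\downarrow t_1$. The maximum principle gives
\begin{align*}
\|\dot v(t)\|_\infty&\le C\int_{t_1}^t\big(\|\dot v\|_\infty+s^{-1}\|\dot b\|_\infty\big)ds,\\
\|\dot b(t)\|_\infty&\le C\int_{t_1}^t\big(\|\dot v\|_\infty+\|\dot b\|_\infty+\|\nabla\dot v\|_\infty\big)ds .
\end{align*}
Kolmogorov's inequality on $\bR$ states that $\|\phi'\|_\infty\le\frac\pi2\|\phi\|_\infty^{1-1/n}\|\phi^{(n)}\|_\infty^{1/n}$. Together with the Gevrey bound it gives, for all $n\ge2$,
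\[
\|\nabla\dot v\|_\infty\le Cn^2\|\dot v\|_\infty^{1-1/n}\le Cn^2P,\qquad P(t):=\|\dot v(t)\|_\infty+e^{-n}.
\]
By Gronwall's lemma,
\[
\|\dot b(t)\|_\infty\le Cn^2\int_{t_1}^tP,\qquad P(t)\le Ce^{-n}+Cn^2\int_{t_1}^t\frac1{s-t_1}\int_{t_1}^sP(s')\,ds'\,ds .
\]
Iterating the last inequality, we obtain
\[
P(t)\le Ce^{-n}\sum_{j\ge0}\frac{(Cn^2(t-t_1))^j}{(j!)^2}\le C\exp\big(2n\sqrt{C(t-t_1)}-n\big).
\]
Let $n\to\infty$. The solutions agree for $t-t_1<1/(4C)$, and hence on $[0,T]$. \qed

\subsection{Preliminary lemmas}\label{sec34}

\begin{lemma}
Let $p$ and $q$ be non-decreasing in $n$, with $p_n,q_n\le\nu_n^4$. If $\|\phi\|_{p,W}\le1$, $\|\psi\|_{q,\tilde W}\le1$ and $|\beta|=n$, then
\begin{align}
|\p^\beta(\phi\psi)|_n&\le C(p_n+q_n)M_nW\tilde W,\label{prod}\\
|[\p^\beta,\phi]\psi|_n&\le C\Big(p_n+\frac{\nu_n}{\kappa_n}q_n\Big)M_nW\tilde W.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
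By the Leibniz rule, the left side of \eqref{prod} is at most
\[
W\tilde W\sum_{k=0}^n\binom nkp_kq_{n-k}M_kM_{n-k}.
\]
For \eqref{comm} the term $k=0$ is absent. The sequence $\rho_j=\kappa_j/\nu_j$ is non-decreasing, and $\rho_0=1$. With $l=\min(k,n-k)$ we have
\[
\binom nk\frac{M_kM_{n-k}}{M_n}=e^{\la\theta}\Big(\frac{\nu_n}{\nu_l\nu_{n-l}}\Big)^6\prod_{j<l}\frac{\rho_j}{\rho_{n-l+j}}\le C\nu_l^{-6}\prod_{j<l}\frac{\rho_j}{\rho_{n-l+j}} .
\]
The product is at most $1$. If $l\ge1$, it is at most $1/\rho_{n-l}\le2\nu_n/\kappa_n$. Finally, $p_kq_{n-k}\le\nu_l^4q_n$ for $k\le n/2$, and $p_kq_{n-k}\le\nu_l^4p_n$ for $k>n/2$. Since $\sum\nu_l^{-2}<\infty$, both estimates follow.
\end{proof}

The kernel of $S(t)$ is $K_t(\z,y)=(4\pi t)^{-1/2}e^{-(\z-y)^2/4t}(1-e^{-\z y/t})$. The last factor is comparable to $\min(1,\z y/t)$, and $\z\le y+|\z-y|$. Therefore
\begin{equation}\label{kernel}
K_t+t|\p_tK_t|\le CK_{2t}\le Ct^{-1/2}\min(1,y/\sqrt t)\,e^{-(\z-y)^2/9t}.
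\end{equation}

\begin{lemma}
Let $\psi$ be an envelope and $g_\psi(r):=r^{-1}\int_0^{\sqrt r}y\psi(y)\,dy$. Then
\begin{gather}
S(t)\psi+t|\p_\z^2S(t)\psi|\le Cg_\psi(t+\z^2),\label{heat1}\\
(S(t)\psi)(\sqrt t)\ge cg_\psi(t),\qquad(S(t)\psi)(\z+\sqrt t)\ge c\psi(\z+2\sqrt t).\label{heat2}
\end{gather}
\end{lemma}

\begin{proof}
Let $r=t+\z^2$. For $y\ge\sqrt r/2$ we have $\psi(y)\le2g_\psi(r/4)\le8g_\psi(r)$, and the right side of \eqref{kernel} has bounded integral in $y$. For $y\le\sqrt r/2$ we have $t+(\z-y)^2\ge r/4$, so the right side of \eqref{kernel} is at most $Cy/r$. This proves \eqref{heat1}. For \eqref{heat2}, use $K_t(\sqrt t,y)\ge cy/t$ for $y\le\sqrt t$, and $K_t(\z+\sqrt t,y)\ge ct^{-1/2}$ for $\sqrt t\le y-\z\le2\sqrt t$.
\end{proof}

In the next two lemmas we assume \eqref{coef} with $\la\ge4A$. By \eqref{small},
\begin{equation}\label{acoef}
|a-1|_0\le2AtF\le\tfrac12,\qquad A\int_0^Tg\,dt\le1 .
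\end{equation}
The first lemma shows that $\cL$ has the same decay as the heat equation, with no loss in the rate.

\begin{lemma}\label{lemcomp}
Let $\phi$ be bounded, $C^1$ in $(t,x)$ and $C^2$ in $\z$ for $t>0$. Let $\varrho\ge0$ be continuous and integrable on $(0,T]$.
\begin{itemize}
\item[i.] Suppose that $\phi|_{\z=0}=0$, that $|\phi|\le B_0S(t)f+o(1)$ uniformly as $t\to0$, and that $|\cL\phi|\le\varrho F^2/g$. Then $|\phi|\le C\big(B_0+\int_0^t\varrho\big)F$.
\item[ii.] Suppose that $\p_\z\phi|_{\z=0}=0$, that $\phi\to0$ uniformly as $t\to0$, and that $|\cL\phi|\le\varrho F$ with $\varrho$ non-decreasing. Then $|\phi|\le CF\int_0^t\varrho$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct supersolutions which do not depend on $x$.

i. Let $\psi_s=F(s,\cdot)^2/g(s)$ and $r\ge s$. On $[s,s+r]$ we have $g(y)\le\min(g(s),m(2r)/y)$. The square of this minimum has integral $2g(s)m(2r)$ over $(0,\infty)$. Thus
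\[
g_{\psi_s}(r)=\frac1{2rg(s)}\int_s^{s+r}g(y)^2\,dy\le\frac{m(2r)}r\le2g(r).
\]
For $t\ge s$, the function $E_s(t,\z):=(S(t)\psi_s)(\z+\sqrt s)$ solves the heat equation. By \eqref{heat1}, \eqref{heat2} and \eqref{doubling},
\[
E_s+t|\p_\z^2E_s|\le CF,\qquad E_s(s,\z)\ge c_1\psi_s(\z).
\]
For a non-decreasing function $B$ with $B(0)=B_0$, put
\[
\Psi:=B_0S(t)f+\int_0^tB'(s)E_s(t,\z)\,ds\ge0 .
\]
Then $\Psi+t|\p_\z^2\Psi|\le CBF$. By \eqref{acoef},
\[
\cL\Psi=B'E_t(t,\z)-(a-1)\p_\z^2\Psi\ge(c_1B'-C_1AgB)\,F^2/g .
\]
Choose $B$ so that $c_1B'=\varrho+C_1AgB$. Gronwall's lemma and \eqref{acoef} give $B\le C(B_0+\int_0^t\varrho)$, and the maximum principle gives $|\phi|\le\Psi$.

ii. Let $\tilde g(r)=\int g(rs)\chi(s)\,ds$, where $0\le\chi\in C_c^\infty(1,2)$ has integral one. Then
\[
g/2\le\tilde g\le g,\qquad-\tilde g\le r\tilde g'\le0,\qquad r^2|\tilde g''|\le C\tilde g .
\]
Put $r=t+\eta\z^2$, $y=t/r\in(0,1]$ and $\Psi=t\tilde g(r)$. For a small absolute constant $\eta>0$,
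\[
\cL\Psi=\tilde g+(1-2a\eta)t\tilde g'-4a\eta^2t\z^2\tilde g''\ge\tilde g\,\big[(1-y)(1-C\eta)+\eta y\big]\ge\eta\tilde g .
\]
The function $B=t^{-1}\int_0^t\varrho$ is non-decreasing, and $B+tB'=\varrho$. Hence $\cL(B\Psi)\ge\eta\varrho\tilde g(r)$. Since $F/2\le\tilde g(r)\le F/\eta$, the maximum principle gives $|\phi|\le2\eta^{-1}B\Psi\le CF\int_0^t\varrho$.
\end{proof}

We also use the interior Schauder estimate which requires H\"older continuity in space only \cite{Br,Kn}. For $Q_r=(t-r^2,t]\times(\z-r,\z+r)$, let $|\phi|_{Q_r}=\sup_{Q_r}|\phi|+r^{1/2}\sup_s[\phi(s,\cdot)]_{C^{1/2}}$. Suppose that $a$ is continuous, $\frac12\le a\le2$ and $|a|_{Q_r}\le L$. Then every $\phi\in C^{1,2}(Q_r)$ satisfies
\begin{equation}\label{schauder}
|\phi|_{Q_{r/2}}+r^2|\p_\z^2\phi|_{Q_{r/2}}\le C_L\Big(\sup_{Q_r}|\phi|+r^2|(\p_t-a\p_\z^2)\phi|_{Q_r}\Big).
\end{equation}

\begin{lemma}\label{lemsch}
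Let $\phi$ be $C^{1,2}$ in $(t,\z)$ and satisfy the boundary conditions of $X$ or of $Y$. Let $B(t)$ be non-decreasing. If
\[
|\phi|+\frac t{\kappa_n}|(\p_t-a\p_\z^2)\phi|_n\le BF,\qquad\text{then}\qquad|\phi|_n+\frac t{\kappa_n}|\p_\z^2\phi|_n\le CBF .
\]
\end{lemma}

\begin{proof}
Extend $a$ evenly in $\z$, and extend $\phi$ oddly in the first case and evenly in the second. The extension of $\phi$ is $C^{1,2}$. In the odd case $(\p_t-a\p_\z^2)\phi$ vanishes at the wall, so in both cases its H\"older bound is preserved up to a factor $2$. Apply \eqref{schauder} for each $x$, with $r=\frac12\sqrt{t/\kappa_n}$. By \eqref{doubling}, $BF$ is bounded on $Q_r$ by a constant times its value at $(t,\z)$. This controls the suprema and the increments of length less than $r/2$. Longer increments are controlled by the suprema. Since $F$ is non-increasing in $\z$, the lemma follows.
\end{proof}

\section{Estimates of the linear problems}\label{seclinear}

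This section proves Proposition \ref{proplin}. We first establish the estimates for solutions of finite norm, which also gives uniqueness. For $|\beta|=n$,
\[
\cL\p^\beta\phi=\p^\beta h+R_\beta,\qquad R_\beta:=-[\p^\beta,\bar v]\cdot\nabla\phi+[\p^\beta,a-1]\p_\z^2\phi .
\]

\subsection{The Dirichlet problem}

Let $\phi\in X$ and $G:=\|h\|_{X'}+A\|\phi\|_X$. By \eqref{grad} and \eqref{comm},
\[
|R_\beta|_n\le CA\|\phi\|_X(\nu_n+\gamma_n)M_nF^2 .
\]
By \eqref{small} and \eqref{key}, $(\nu_n+\gamma_n)g\le2\nu_n\theta'$. Hence
\begin{equation}\label{D1}
|\cL\p^\beta\phi|_n\le CG\nu_n\theta'M_nF^2/g=CG\la^{-1}M_n'\,F^2/g .
\end{equation}
By \eqref{trace}, $|\p^\beta\phi|\le\|\phi_0\|_0M_n(0)S(t)f+o(1)$ as $t\to0$. Lemma \ref{lemcomp}.i therefore gives
\[
|\p^\beta\phi|\le C\big(\|\phi_0\|_0+\la^{-1}G\big)M_nF .
\]
Next we move the transport term to the right-hand side. By \eqref{D1} and \eqref{small},
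\[
\frac t{\kappa_n}|(\p_t-a\p_\z^2)\p^\beta\phi|_n\le CG\delta M_nF+CA\|\phi\|_XM_n\,tF^2\le C\la^{-1}GM_nF .
\]
Lemma \ref{lemsch} now yields $\|\phi\|_X\le C(\|\phi_0\|_0+\la^{-1}G)$. The term $CA\la^{-1}\|\phi\|_X$ is absorbed when $\la\ge2CA$.

\subsection{The Neumann problem}

Let $\phi\in Y$ and $G:=\|h\|_{Y'}+A\la^{-1}\|\phi\|_Y$. By \eqref{grad}, \eqref{comm} and $\nu_ntF\le\nu_n\delta\le d_n/\la$,
\[
|R_\beta|_n\le CA\|\phi\|_Y\nu_n\gamma_nM_n\,tF^2\le CGd_n\gamma_nM_nF .
\]
So $|\cL\p^\beta\phi|_n\le CG\varrho F$, where
\[
\varrho:=d_n\gamma_nM_n=\kappa_nM_n\frac{1+\la\nu_n\delta}{1+\nu_n\delta}
\]
is non-decreasing in $t$. Since $t\delta'\le\delta$ and $\la\ge2$, we have almost everywhere
\[
(t\gamma_nM_n)'=\Big(1+\la\nu_n\delta-\frac{\nu_nt\delta'}{1+\nu_n\delta}\Big)\gamma_nM_n\ge\frac\varrho2 .
\]
Lemma \ref{lemcomp}.ii gives $|\p^\beta\phi|\le CG\,t\gamma_nM_nF$. Moreover, $d_n\le2\kappa_n$ and $tF\le\la^{-1}$ give
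\[
\frac t{\kappa_n}|(\p_t-a\p_\z^2)\p^\beta\phi|_n\le C\big(G+A\|\phi\|_Y\,tF\big)\,t\gamma_nM_nF\le CG\,t\gamma_nM_nF .
\]
By Lemma \ref{lemsch}, $\|\phi\|_Y\le CG$, and we absorb as before.

\subsection{Existence of solutions}

\noindent{\bf The case $J<\infty$.} Put $\mathcal P=\bar v\cdot\nabla-(a-1)\p_\z^2$ and $\cL_s=\p_t-\p_\z^2+s\mathcal P$ for $0\le s\le1$. The estimates above hold for $\cL_s$, uniformly in $s$.

For $s=0$, Duhamel's formula gives a classical solution. In this case $R_\beta=0$ and there is no transport term, so the above proofs apply without assuming that the norm is finite. The solution thus lies in $X$, respectively $Y$.

By \eqref{prod},
\[
|\p^\beta\mathcal P\phi|_n\le CA\|\phi\|_X\kappa_nM_nF^2,\qquad|\p^\beta\mathcal P\phi|_n\le CA\|\phi\|_Y\kappa_n\gamma_nM_n\,tF^2 .
\]
Also $\kappa_n\le J\nu_n$, and $\mathcal P\phi$ vanishes at the wall for $\phi\in X$. Hence $\mathcal P$ is bounded from $X$ to $X'$ and from $Y$ to $Y'$. Suppose that the problem is solvable for $\cL_s$. Then $\cL_s\phi=h-(s'-s)\mathcal P\phi$ is solved by contraction when $|s'-s|$ is less than a number independent of $s$. After finitely many steps we reach $s=1$.

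\medskip
\noindent{\bf The case $J=\infty$.} Let $\chi$ be a real Schwartz function on $\bR^2$ with integral one and spectrum in $[-\frac1{64},\frac1{64}]^2$. For finite $J$, convolve $\bar v$, $a$, $h$ and $\phi_0$ in $x$ with $J^2\chi(Jx)$.

For $n\le J-1$, the weights with parameters $J$ and $\infty$ coincide. Each further derivative costs at most $J/64$ by Bernstein's inequality, while $M_{n+1}/M_n\ge J/64$ for $n\ge J-1$. So the $J$-norms of the convolutions are at most $C$ times the $\infty$-norms of the original functions. After enlarging $C_*$, we obtain solutions $\phi_J$ whose $J$-norms are uniformly bounded.

The $J$-norms of $X$ and $Y$ dominate the $\infty$-norms, and the equations bound $\p_t\phi_J$ locally. A subsequence therefore converges to a solution of $\cL\phi=h$. In the Dirichlet case, \eqref{trace} holds uniformly in $J$, so the limit takes the datum $\phi_0$. This proves Proposition \ref{proplin}. \qed

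\section{Upper bound by blow-up}\label{secblow}

We prove Theorem \ref{thupper}.i. The restriction to a plane of symmetry is due to E and Engquist \cite{EE}. Test functions with an algebraic tail were used for the restricted equation in \cite{KVW}.

The datum $u_0=(-f(z)\sin(x_1/\tau),0)$ belongs to $\cD^\sigma_\tau(f)$. Suppose that it has a Gevrey-2 solution on $[0,T]$. By the maximum principle $u_2=0$, and by uniqueness $u_1$ is independent of $x_2$ and odd in $x_1$. On $x_1=0$, the function $\xi:=-\p_1u_1$ satisfies
\[
\p_t\xi+w\p_z\xi-\p_z^2\xi=\xi^2,\qquad w=\int_0^z\xi\,dy,\qquad\xi|_{z=0}=0 .
\]
On this plane $\xi(t,Z)=-\p_1v_1$. This function is bounded, equals $\tau^{-1}S(t)f+O(t)$, and is a supersolution for $\p_t-b^2\p_\z^2$. Hence $\xi\ge0$.

Let $\varphi_r(z)=z(1+z^2/r)^{-3/2}$, and first take $\varphi=\varphi_1$. With $\psi=\frac32z^2(1+z^2)^{-5/2}$, a computation gives
\[
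\varphi''=\frac{6z^3-9z}{(1+z^2)^{7/2}}\ge-9\varphi,\qquad-\psi'-\frac{\psi^2}\varphi=\frac{\frac94z^3-3z}{(1+z^2)^{7/2}}\ge\frac38\varphi'' .
\]
Expanding $\int\varphi(\p_zw-\psi w/\varphi)^2dz\ge0$ and integrating by parts, we get
\[
\int_0^\infty w^2\varphi''\,dz\le\frac83\int_0^\infty\xi^2\varphi\,dz .
\]
By scaling, the same inequality holds for $\varphi_r$. Testing the equation of $\xi$ with $\varphi_r$ gives
\[
\frac d{dt}\int\xi\varphi_r=\int\xi\varphi_r''+2\int\xi^2\varphi_r-\frac12\int w^2\varphi_r''\ge-\frac9r\int\xi\varphi_r+\frac23\int\xi^2\varphi_r .
\]
These integrations by parts are justified by a cutoff at large $z$, since $\xi$ is bounded, $w=O(z)$ and $\varphi_r=O(z^{-2})$.

Let $I(t)=\int\xi(t)\varphi_t\,dz$. For $s\le t$ we have $\varphi_s\le\varphi_t$ and $\int\varphi_s=s$, so $\int\xi(s)^2\varphi_t\ge I(s)^2/s$. Integrate the differential inequality over $(0,t)$ with $r=t$. This gives
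\[
I(t)\ge c\,\frac{m(t)}\tau+c\int_0^tI(s)^2\frac{ds}s .
\]
Fix $t_1<T$, and let $y(t)=c\,m(t_1)/\tau+c\int_{t_1}^tI^2\,ds/s$. Then $y\le I$ on $[t_1,T]$, so $ty'\ge cy^2$. Therefore $c\log(T/t_1)\le1/y(t_1)=\tau/(c\,m(t_1))$, as claimed. \qed

\section{Upper bound by instability}\label{secinst}

We prove Theorem \ref{thupper}.ii. The mechanism is the instability of \cite{GD}, whose relation to the harmonic oscillator is studied in \cite{DK1}. From a fixed initial time, growth at frequency $k$ is proved in \cite{DK2} for $t\lesssim k^{-1/4}$, whereas we need it on all of $[0,T]$. We obtain it at imaginary frequencies, where the problem is almost self-adjoint, and transfer it by the Phragm\'en--Lindel\"of principle. In this section constants may depend on $U_0$, $f$, $\tau$ and $T<T_2$.

\subsection{The shear flow}

Let $U=S(t)U_0$ and $\Sigma=\supp U_0$. The function $\p_zU$ is the Neumann heat flow of $U_0'$. Hence, for $t>0$, it is a positive multiple of
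\[
\int_0^\infty\frac{\cosh(zy/2t)}{\cosh(zz_0/2t)}\,e^{-y^2/4t}\,U_0'(y)\,dy .
\]
For $z>0$, the $z$-derivative of the quotient has the sign of $y-z_0$. So this integral has a strictly negative derivative. It follows that $U(t,\cdot)$ has a unique maximum point $z_*(t)$, which is non-degenerate. At $t=0$ this holds by assumption.

By the implicit function theorem, $z_*$ and $N$ are smooth, and
\[
\Gamma(t):=-N'(t)=-\p_z^2U(t,z_*(t))>0 .
\]
Put $V=N-U$ and $d=\min(1,|z-z_*(t)|)$. By compactness and the decay of $U$, on $[0,T]$ we have
\begin{equation}\label{well}
d^2\le CV,\qquad|\p_tV|=|\p_z^2U+\Gamma|\le Cd .
\end{equation}

\subsection{Estimate for real frequencies}

For $\mu\in\mathbb C$ consider
\begin{equation}\label{mode}
\p_t\hat u-\p_z^2\hat u=\mu\Big(U\hat u-\p_zU\int_0^z\hat u\,dy\Big),\qquad\hat u|_{z=0}=0 .
\end{equation}
Since $z\p_zU$ is bounded, the right side is a bounded operator on $L^\infty$. So \eqref{mode} is well posed in $L^\infty$, with growth at most $e^{C|\mu|}$. For $\mu=-ik$ it is the Prandtl equation linearized at $U$, at frequency $k$ in $x_1$.

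\begin{lemma}\label{lemreal}
Let $\mu=-ik$ with $k\in\bR$, and let $\hat u(0)$ be real, continuous and supported in $\Sigma$. Then $|\hat u|\le Ce^{2\sqrt{\tau|k|}}\|\hat u(0)\|_\infty$ on $[0,T]$.
\end{lemma}

\begin{proof}
By conjugation we may take $k\ge0$. If the lemma fails, there are $0<k_1<k_2<\cdots$ and data $h_j$ as in the statement, with $|h_j|\le1$, whose solutions satisfy $\sup|\hat u_j|\ge4^je^{2\sqrt{\tau k_j}}$. Let $\eta=\inf_\Sigma(f-U_0)$ and
\[
u_0=\Big(U_0(z)+\eta\sin\frac{x_2}\tau\sum_{j\ge1}2^{-j}e^{-2\sqrt{\tau k_j}}\cos(k_jx_1)h_j(z),\ 0\Big).
\]
Since $(\tau k)^n\le(n!)^2e^{2\sqrt{\tau k}}$, this datum belongs to $\cD^2_\tau(f)$. It therefore has a Gevrey-2 solution on $[0,T]$.

By the maximum principle $v_2=0$, so $x_2$ is only a parameter in \eqref{new}. By uniqueness, $v_1=U$ and $b=1$ on the plane $x_2=0$. On that plane the function
\[
\dot u:=\p_2u_1=\p_2v_1+\p_zU\int_0^z\p_2b\,dy
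\]
is bounded. Differentiating \eqref{prandtl} in $x_2$ shows that it solves exactly
\[
\p_t\dot u+U\p_1\dot u-\p_zU\int_0^z\p_1\dot u\,dy=\p_z^2\dot u .
\]

Take $0\le\chi\in C_c^\infty(\bR)$ with integral one. The average $L^{-1}\int\dot u\,e^{-ik_jx_1}\chi(x_1/L)\,dx_1$ solves \eqref{mode}, with $\mu=-ik_j$, up to an error $O(1/L)$ in $L^\infty$. As $L\to\infty$, its datum converges uniformly to $\frac\eta{2\tau}2^{-j}e^{-2\sqrt{\tau k_j}}h_j$. So the average converges to the same multiple of $\hat u_j$. Hence $\sup|\dot u|\ge\frac\eta{2\tau}2^j$ for all $j$, a contradiction.
\end{proof}

\subsection{Passage to imaginary frequencies}

Let $\cM=\p_t-\p_z^2-\mu U$. Consider the linearization of \eqref{new},
\begin{equation}\label{pq}
\cM p=-2(\p_z^2U)q,\qquad\cM q=\mu p,\qquad(p,\p_zq)|_{z=0}=0 .
\end{equation}
We take real smooth data, supported in $\Sigma$ and bounded by $1$. The solution is smooth, decays rapidly in $z$, and is entire in $\mu$.

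Put $Q=\int_0^zq\,dy$ and $\hat u=p-Q\p_zU$. Then $\p_z\cM Q=\mu\hat u$, and $\cM Q$ vanishes at the wall. Thus
\[
\cM Q=\mu\int_0^z\hat u\,dy,\qquad\cM\hat u=\cM p-\p_zU\,\cM Q+2(\p_z^2U)q=-\mu\,\p_zU\int_0^z\hat u\,dy .
\]
So $\hat u$ solves \eqref{mode}, with a datum supported in $\Sigma$ and bounded by $C$.

For $\mu=-ik$ we have $(\p_t-\p_z^2)|Q|\le|k|z\sup|\hat u|$ in distributions. Comparison gives $|Q|\le z(1+|k|T\sup|\hat u|)$. By Lemma \ref{lemreal},
\begin{equation}\label{axis}
|p|\le C(1+|k|)e^{2\sqrt{\tau|k|}} .
\end{equation}

Set $(\tilde p,\tilde q)=e^{-\mu\int_0^tN}(p,q)$. This pair solves \eqref{pq} with $\cM$ replaced by $\p_t-\p_z^2+\mu V$. For $\operatorname{Re}\mu\ge0$ the potential has non-negative real part, so
\[
\|\tilde p(t)\|_\infty\le1+C\int_0^t\|\tilde q\|_\infty,\qquad\|\tilde q(t)\|_\infty\le1+|\mu|\int_0^t\|\tilde p\|_\infty .
\]
Hence $|\tilde p|\le Ce^{C\sqrt{|\mu|}}$. For fixed $z$, the function $(1+\mu)^{-1}e^{-2\sqrt{2\tau\mu}}\,\tilde p(T,z)$ is holomorphic and of order at most $1/2$ in the right half-plane. By \eqref{axis} it is bounded by $C$ on the imaginary axis. By the Phragm\'en--Lindel\"of principle it has the same bound inside. Therefore, uniformly in the data,
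\begin{equation}\label{PL}
\|\tilde p(T)\|_\infty\le C(1+\mu)e^{2\sqrt{2\tau\mu}}\qquad\text{for all }\mu>0 .
\end{equation}

\subsection{Growth for imaginary frequencies}

Let $\mu>0$ be large, and write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. Put
\[
\omega(t)=\sqrt{\mu\Gamma/2},\qquad r=\sqrt{2\Gamma/\mu}\;\tilde q,\qquad\Phi=(\tilde p,r),\qquad H=-\p_z^2+\mu V .
\]
Then $\p_t\Phi=-\cH\Phi+\cE\Phi$, where
\[
\cH=\begin{pmatrix}H&-2\omega\\-2\omega&H\end{pmatrix},\qquad
\cE=\begin{pmatrix}0&-2\omega(\p_z^2U+\Gamma)/\Gamma\\0&\Gamma'/(2\Gamma)\end{pmatrix}.
\]
The operator $\cH$ is self-adjoint, with form domain $H_0^1\times H^1$.

\medskip
\noindent{\bf The spectrum of $\cH$.} With either boundary condition, the first two min--max values of $H$ are $(1+o(1))\omega$ and $(3+o(1))\omega$ as $\mu\to\infty$, uniformly in $t$. This is the harmonic approximation \cite{Si}. To check it, use Dirichlet--Neumann bracketing at $|z-z_*|=\mu^{-1/5}$. Outside this interval, $\mu V\ge c\mu^{3/5}$ by \eqref{well}. Inside, $\mu V=\omega^2(z-z_*)^2+O(\mu^{2/5})$. After rescaling by $\sqrt\omega$ we obtain the harmonic oscillator on intervals which exhaust $\bR$.

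On $H_0^1\times H_0^1$ and on $H^1\times H^1$, the variables $\tilde p\pm r$ split the form of $\cH$ into those of $H\mp2\omega$. The form domain of $\cH$ lies between these two spaces. So $\cH$ has one eigenvalue $-(1+o(1))\omega$, and the rest of its spectrum is positive.

\medskip
\noindent{\bf The Dirichlet quotient.} As in backward uniqueness arguments \cite{BT}, let $\Lambda=\langle\cH\Phi,\Phi\rangle/\|\Phi\|^2$. Differentiating, we find
\begin{align*}
\Lambda'\|\Phi\|^2&=\langle(\p_t\cH)\Phi,\Phi\rangle-2\|(\cH-\Lambda)\Phi\|^2+2\langle(\cH-\Lambda)\Phi,\cE\Phi\rangle\\
&\le\langle(\p_t\cH)\Phi,\Phi\rangle+\|\cE\Phi\|^2-\|(\cH-\Lambda)\Phi\|^2 .
\end{align*}
When $\Lambda\le0$ we have $\mu\int V|\Phi|^2\le2\omega\|\Phi\|^2$. By \eqref{well},
\begin{equation}\label{local}
\|d\,\Phi\|\le C\mu^{-1/4}\|\Phi\|,\qquad\|\cE\Phi\|\le C\mu^{1/4}\|\Phi\|,\qquad|\langle(\p_t\cH)\Phi,\Phi\rangle|\le C\mu^{3/4}\|\Phi\|^2 .
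\end{equation}
Therefore, as long as $\Lambda\le0$,
\begin{equation}\label{quot}
\Lambda'\le C\mu^{3/4}-\operatorname{dist}(\Lambda,\operatorname{spec}\cH)^2,\qquad(\log\|\Phi\|)'\ge-\Lambda-C\mu^{1/4}.
\end{equation}

Choose $\Phi(0)=(h,h)$ with $h=\mu^{-1}\chi(z)e^{-\omega(0)(z-z_0)^2/2}$, where $\chi$ is a fixed cutoff supported in $\Sigma$ and equal to $1$ near $z_0$. For large $\mu$, the data of \eqref{pq} are bounded by $1$. Also $\|\Phi(0)\|\ge\mu^{-2}$ and $\Lambda(0)=-(1+o(1))\omega(0)$.

Fix $\eta\in(0,\frac12)$. We claim that $\Lambda<-(1-\eta)\omega$ on $[0,T]$ when $\mu$ is large. Indeed, at a first time of equality, \eqref{quot} would give
\[
\big(\Lambda+(1-\eta)\omega\big)'\le C\mu^{3/4}-\eta^2\omega^2/4<0,
\]
which is impossible. The second inequality in \eqref{quot} now yields
\begin{equation}\label{growth}
\|\Phi(T)\|\ge\mu^{-2}\exp\Big((1-\eta)\sqrt{\frac\mu2}\int_0^T\sqrt\Gamma\,dt-C\mu^{1/4}\Big).
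\end{equation}

\medskip
\noindent{\bf Conclusion.} Since $\Lambda\le-\omega/2$ and $H\ge0$, we have
\[
\tfrac18\|\Phi\|^2\le\int\tilde p\,r\,dz\le\sqrt2\,\|\tilde p\|_\infty\|\Phi\|+\|d\,\Phi\|^2 .
\]
By \eqref{local}, $\|\Phi(T)\|\le C\|\tilde p(T)\|_\infty$. Compare \eqref{growth} with \eqref{PL}, let $\mu\to\infty$, and then let $\eta\to0$. We obtain $\int_0^T\sqrt\Gamma\,dt\le4\sqrt\tau$, which is \eqref{four}. \qed

\begin{remark}\label{remclass}
The upper bounds do not come from a degeneration of the variable $\z$. Section \ref{secblow} excludes any odd classical solution of \eqref{prandtl} for which $\p_1u_1$ is bounded on $x_1=0$. This section excludes any classical solution for which $u_2=0$, $u_1=U$ on $x_2=0$, and $\p_2u_1$ is bounded there. Definition \ref{defsol} was needed only to guarantee these properties.
\end{remark}

\appendix
\section{Proof of estimate (\ref{euler})}

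We first prove Gevrey regularity in $\z$ away from the wall, and then change variables. Recall that $\tau=2$. Fix $t_0\in(0,T]$ and $\z_0>0$, and put $\ell=\frac14\min(\z_0,\sqrt{t_0})$ and $F_0=F(t_0,\z_0)$. Define
\[
W(s,x,y)=(W',W_3):=\Big(\frac v{F_0},\frac{b-1}{t_0F_0}\Big)(t_0+\ell^2s,x,\z_0+\ell y)
\]
on $\Omega_1$, where $\Omega_\rho=(-\rho^2,0]\times\bR^2\times(-\rho,\rho)$. With $a=(1+t_0F_0W_3)^2\in[\frac12,2]$, we have
\[
(\p_s-a\p_y^2)W=\mathcal N:=-\ell^2F_0\,W'\cdot\nabla W+\frac{\ell^2}{t_0}\big(0,\,(1+t_0F_0W_3)\dv W'\big).
\]
The constants $t_0F_0$, $\ell^2F_0$ and $\ell^2/t_0$ are at most $1$. Since $(v,b)\in\mathcal K$, on $\Omega_1$ we have
\begin{equation}\label{known}
\|\p_x^\beta\p_y^jW\|_{L^\infty_{s,x}C^{1/2}_y}\le C_1^{|\beta|+1}(|\beta|!)^\sigma,\qquad j\le2 .
\end{equation}

Let $\p^k$ denote any derivative of order $k$ in $(x,y)$. For $\frac12\le\rho<1$ and a constant $B\ge\max(2C_1,4)$, set
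\[
\langle\phi\rangle_{n,\rho}=\sup_{\Omega_\rho}|\phi|+\Big(\frac{1-\rho}{n+1}\Big)^{1/2}[\phi]_{C^{1/2}_y(\Omega_\rho)},\qquad
L_n(\rho)=\frac{B^n(n!)^\sigma}{(n+1)^2(1-\rho)^{2n}} .
\]
The norms $\langle\cdot\rangle_{n,\rho}$ are submultiplicative and non-increasing in $n$. Moreover
\begin{equation}\label{Ln}
\sum_{k=0}^n\binom nkL_kL_{n-k}\le CL_n,\qquad L_{k-1}\le\frac{4(1-\rho)^2}{Bk}L_k .
\end{equation}
We claim that, for a large absolute constant $B$,
\begin{equation}\label{claim}
\langle\p^n\p_y^2W\rangle_{n,\rho}\le C_1L_n(\rho)\qquad\text{for all $n$ and $\rho$.}
\end{equation}

For $n=0$ this follows from \eqref{known}. Let $n\ge1$ and assume \eqref{claim} for all lower orders. Then
\[
\langle\p^kW\rangle_{n,\rho}\le CL_{(k-2)_+}(\rho)\qquad\text{for }k\le n+1,
\]
with $C$ independent of $B$. This follows from the induction hypothesis if $\p^k$ contains $\p_y^2$, and from \eqref{known} otherwise. By \eqref{Ln}, the functions $\p^kW$, $\p^k\nabla W$ and $\p^ka$ have norm at most $CB^{-1}L_k$ for $1\le k\le n$, and at most $C$ for $k=0$. The Leibniz rule now gives
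\[
\langle(\p_s-a\p_y^2)\p^nW\rangle_{n,\rho}\le\langle\p^n\mathcal N\rangle_{n,\rho}+\langle[\p^n,a]\p_y^2W\rangle_{n,\rho}\le CB^{-1}L_n(\rho).
\]
Let $r=(1-\rho)/(n+1)$, and use these bounds with $\rho+r$ in place of $\rho$. Note that $L_k(\rho+r)\le e^2L_k(\rho)$ for $k\le n$. Apply \eqref{schauder} on the cylinders of radius $r$ centered in $\Omega_\rho$. Together with \eqref{Ln}, this gives
\[
\langle\p^n\p_y^2W\rangle_{n,\rho}\le C\big(r^{-2}L_{(n-2)_+}+B^{-1}L_n\big)\le CB^{-1}L_n(\rho).
\]
Taking $B$ large proves \eqref{claim}. Consequently $|\p^kW|\le C^{k+1}(k!)^\sigma$ on $\Omega_{1/2}$ for all $k$.

We use the stability of Gevrey bounds under composition and inversion (see \cite{Ko}) in the following form. Suppose that the derivatives of every order $k\ge1$ of two maps are bounded by $L^k(k!)^\sigma$. Then the same holds for their composition, with a constant depending only on $L$. It also holds for the local inverse of such a map, if the inverse of its Jacobian matrix is bounded by $L$.

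Fix $x_0$, and put $z_0=Z(t_0,x_0,\z_0)$ and $D_0=D(t_0,z_0)$. Note that $\frac45\le z_0/\z_0\le\frac43$. Let
\[
\tilde Z(x,y)=\ell^{-1}\big(Z(t_0,x,\z_0+\ell y)-z_0\big),\qquad|y|<\tfrac12 .
\]
Then $\p_y\tilde Z=1/b$ lies in $[\frac45,\frac43]$ and satisfies Gevrey bounds in $(x,y)$ with absolute constants. For $|\beta|=n\ge1$, the identity $1/b-1=(1-b)/b$ gives $|\p^\beta(1/b)|\le C^n(n!)^\sigma tF$. Therefore
\[
|\p_x^\beta\tilde Z|\le C^n(n!)^\sigma\,\frac{t_0}\ell\int_0^{2\z_0}F(t_0,y)\,dy\le C^{n+1}(n!)^\sigma(1+D_0).
\]
In the last step we used $t_0F\le1$ when $\z_0\le\sqrt{t_0}$, and the monotonicity of $F$ otherwise.

After the substitution $x=x_0+x'/(1+D_0)$, the map $(x',y)\mapsto(x',\tilde Z)$ satisfies Gevrey bounds with absolute constants, and so does its inverse. The composition of $W'(0,\cdot)$ with this inverse is $F_0^{-1}u(t_0,x,z_0+\ell\tilde Z)$. Hence
\[
|\p^\beta u(t_0,x_0,z_0)|\le C^{n+1}(1+D_0)^n(n!)^\sigma F_0 .
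\]
Since $F_0\le CF(t_0,z_0)$, this is \eqref{euler}. \qed

\end{document}
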